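\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{defin}{Definition}

\begin{document}
\title[Hamilton Cycles in Sums of Random Trees]
{Hamilton Cycles in Sums of Random Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum of $k$ random trees is the union of $k$ independent, uniformly distributed spanning trees of $K_n$. We prove that the sum of three random trees is asymptotically almost surely hamiltonian. This settles a problem left open by Frieze, Karo\'nski and Thoma, who needed five trees. More generally, for every fixed $k\ge 3$, both the sum of $k$ random trees and the random $k$-out graph asymptotically almost surely contain $\lfloor (k-1)/2\rfloor$ edge-disjoint Hamilton cycles, and this number is best possible.
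\end{abstract}

\section{Introduction}

A {\em random tree} on $V=\{1,\dots,n\}$ is a spanning tree of $K_n$ chosen uniformly at random, and the {\em sum} of $k$ random trees is the union of $k$ independent such trees. A close relative of this model is the graph $G_{k\text{-out}}$, in which every vertex is joined to $k$ other vertices chosen at random. Both graphs have only about $kn$ edges, but they avoid the vertices of very small degree which keep the binomial random graph of this density from being hamiltonian. Throughout the paper $k$ is fixed and $n\to\infty$. A property holds {\em asymptotically almost surely}, or {\em aas}, if its probability tends to~$1$.

Fenner and Frieze \cite{FF} proved that $G_{k\text{-out}}$ is aas hamiltonian for $k\ge 23$. The bound was lowered to $10$ by Frieze \cite{F88}, to $5$ by Frieze and \L uczak \cite{FL}, to $4$ by Cooper and Frieze \cite{CF}, and finally to the optimal value $3$ by Bohman and Frieze \cite{BF}. Less has been known about trees. In 1999 Frieze, Karo\'nski and Thoma \cite{FKT} showed that aas the sum of two random trees has a perfect matching (for even $n$) and that the sum of five has a Hamilton cycle. Two trees do not give a Hamilton cycle, which leaves the following question; see Frieze's survey \cite{Fbib}.

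\begin{problem}\label{p1}
Is the sum of three random trees aas hamiltonian?
\end{problem}

It is a special case of a packing question, which can be asked for both models.

\begin{problem}\label{p2}
How many edge-disjoint Hamilton cycles do the sum of $k$ random trees and $G_{k\text{-out}}$ aas contain?
\end{problem}

Applying the results above to disjoint groups of choices or trees gives about $k/3$ cycles in $G_{k\text{-out}}$ and about $k/5$ in the sum of trees, if parallel edges are regarded as distinct. We know of no better bounds. Packings in other sparse models with prescribed minimum degree were studied in \cite{An,BCFF,CF26}.

We treat both models at once. A {\em random mapping} is a uniformly chosen function $f:V\to V$. If we root a random tree at a random vertex, send the root to itself and every other vertex to its parent, we get a uniform choice among the $n^{n-1}$ functions with exactly one cyclic point. We call this function a random tree as well. The sum of functions $f_1,\dots,f_k$ is the simple graph whose edges are the pairs $\{v,f_i(v)\}$ with $f_i(v)\ne v$. Our main result solves both problems.

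\begin{theorem}\label{thm:main}
Let $f_1,\dots,f_k$ be independent, each of them being a random tree or a random mapping.
\begin{enumerate}
\item[(i)] If $k\ge 3$, then aas their sum contains $\lfloor (k-1)/2\rfloor$ edge-disjoint Hamilton cycles and, for even $k$, also a matching of size $\lfloor n/2\rfloor$ which shares no edge with these cycles. They can aas be found from $f_1,\dots,f_k$ in polynomial time.
\item[(ii)] If $k\ge 2$, then aas their sum contains neither a $k$-regular spanning subgraph nor $\lfloor (k-1)/2\rfloor+1$ edge-disjoint Hamilton cycles.
\end{enumerate}
\end{theorem}

The theorem applies to $G_{k\text{-out}}$, because this graph is the sum of $k$ random mappings conditioned on an event of probability bounded away from zero. For three mappings, the existence of a Hamilton cycle is the theorem of Bohman and Frieze, which we do not use. Part (ii) comes from a familiar local obstruction.

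We follow the plan by which \L uczak, Witkowski and Witkowski \cite{LWW} found Hamilton cycles in random lifts. One starts with a spanning subgraph which has few components, keeps some random edges hidden, multiplies the ends of a path by P\'osa rotations, and spends only a small part of the hidden edges on each merge. The proof in \cite{BF} has a similar outline, and the idea of hiding a choice only at vertices which can spare it comes from there. Lemma~\ref{lem:ends} below adapts an observation of Frieze and Pittel \cite{FP}, that in a graph of minimum degree three the ends produced by rotations, together with their neighbours, span more edges than vertices. Closing a cycle with a pair of new edges was used, for instance, by Montgomery~\cite{Mo}.

Section~2 collects basic facts on the model and on rotations, and explains the idea of the proof. The algorithm is stated in Section~3 and analysed in Section~4. Two counting lemmas needed in the analysis are proved in Section~5.

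\section{Preliminaries}

Let $G$ be the multigraph on $V$ with an {\em arc} of {\em colour} $i$ from $v$ to $f_i(v)$, for all $v\in V$ and $i\le k$. We call $v$ the tail and $f_i(v)$ the head of this arc. Degrees, connectivity and cycles in $G$ are understood without regard to directions. A loop adds two to the degree, and loops and pairs of parallel arcs count as cycles. The word {\em edge} is reserved for simple graphs. All logarithms are natural, and implied constants may depend on $k$.

A random tree is a random mapping conditioned on an event of probability $1/n$. Thus an event which has probability $e^{-\Omega(n)}$ for $k$ random mappings has probability $e^{-\Omega(n)}$ in all our models. For small subgraphs we need a finer estimate.

\begin{lemma}\label{lem:prob}
Let $f$ be a random tree or a random mapping, and let $Q\subseteq V$ have $s$ elements. The probability that $f$ takes prescribed values at $m\le n-2$ given vertices, and takes no value in $Q$, is at most
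$$(m+1)\,n^{-m}(1-s/n)^{n-m-1}.$$
\end{lemma}

\begin{proof}
For a mapping this is clear. For a tree we may assume that no prescribed value lies in $Q$, and that the prescribed arcs form a forest with at most one loop added. Regard the components of this forest as nodes, and let the weight $w$ of a node be the number of its vertices outside $Q$. By the weighted form of Cayley's formula \cite{Moon}, the sum of $\prod_{x\ne\rho}w_{\mathrm{parent}(x)}$ over all trees on $N$ nodes with root $\rho$ is $w_\rho(\sum_x w_x)^{N-2}$.

If no loop is prescribed, then $N=n-m$, and summing over $\rho$ shows that there are at most $(n-s)^{n-m-1}$ choices for $f$. If a loop is prescribed, then $N=n-m+1$, the node $\rho$ is determined and $w_\rho\le m$, so there are at most $m(n-s)^{n-m-1}$ choices. It remains to divide by $n^{n-1}$.
\end{proof}

\begin{lemma}\label{lem:cycles}
Aas $G$ has at most $\sqrt n$ cycles of length at most $\log n/(3\log 2k)$. In particular, aas every family of vertex-disjoint cycles in $G$ has $O(n/\log n)$ members.
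\end{lemma}

\begin{proof}
By Lemma~\ref{lem:prob}, the expected number of cycles of length $\ell$ is at most $(2k)^\ell(\ell+1)^k$. The sum of these bounds over the given range is $n^{1/3+o(1)}$, and we apply Markov's inequality.
\end{proof}

Fix $\varepsilon\in(0,1/2)$, to be specified later, and put $V_0=\{1,\dots,\lfloor\varepsilon n\rfloor\}$. A {\em pattern} is a fixed finite tree whose edges are directed and coloured so that no vertex is the tail of two arcs of the same colour, and whose vertices are marked {\em inner} or {\em outer}. A {\em copy} of a pattern is an embedding of it in $G$ which sends the inner vertices to $V_0$ and the outer ones to $V\setminus V_0$, and is such that no other arc of $G$ has its head in the image.

\begin{lemma}\label{lem:pattern}
For every pattern there is $c>0$ such that aas $G$ contains $cn$ vertex-disjoint copies of it.
\end{lemma}

\begin{proof}
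It suffices to show that for random mappings the assertion fails with probability $e^{-\Omega(n)}$. If the pattern has $q$ vertices, then there are $\Theta(n^q)$ possible placements, and each is a copy with probability $\Theta(n^{-(q-1)})$. All vertices of a copy have degree at most $k+q$, so a copy meets only a bounded number of other copies. Hence the largest number $X$ of disjoint copies has mean $\Omega(n)$. Changing one value $f_i(v)$ affects only the copies which contain $v$, the old head or the new head, and so it changes $X$ by at most $3$. The bounded differences inequality (see \cite{JLR}, Chapter 2.4) completes the proof.
\end{proof}

Part (ii) of Theorem~\ref{thm:main} follows at once. Take the pattern formed by $k+1$ arcs of colour $1$ with a common head $u$. In a copy of it the $k+1$ tails have at most $k$ neighbours each. A $k$-regular spanning subgraph would have to use all $k+1$ edges joining them to $u$, which is impossible. So there are no $k/2$ edge-disjoint Hamilton cycles when $k$ is even. When $k$ is odd, a vertex with at most $k$ neighbours excludes $(k+1)/2$ of them. From now on $k\ge3$.

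We shall use the rotations of P\'osa \cite{Posa} together with their analogue for matchings. Let $H$ be a simple graph on $V$.

A {\em configuration of type $2$} is a Hamilton path $v_1\dots v_n$ of the complete graph on $V$; its edges need not belong to $H$. We call $v_1$ its {\em fixed end} and $v_n$ its {\em moving end}. If $v_nv_i\in H$ and $1\le i\le n-2$, then the {\em move with pivot $v_i$} replaces it by $v_1\dots v_iv_nv_{n-1}\dots v_{i+1}$. The move is a {\em gain} if the deleted edge $v_iv_{i+1}$ is not in $H$.

A {\em configuration of type $1$} is a matching in $H$ with two distinguished uncovered vertices, the fixed end and the moving end $v$. Let $vw\in H$. If $w$ is uncovered, then adding $vw$ to the matching is a gain. If $w$ is matched to $w'$, then the move with pivot $w$ replaces $ww'$ by $vw$, and $w'$ becomes the moving end.

In both cases a gain increases the number of edges of $H$ in the configuration, and no move decreases it. To {\em explore} a configuration we build a set $S$ of moving ends, storing one configuration for each, starting from the given one. We try every move on every stored configuration. Whenever the resulting moving end is new, we add it to $S$ and store its configuration. We stop when a gain is found or no move is left to try. This takes polynomial time.

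\begin{lemma}\label{lem:posa}
Suppose that the exploration of a configuration of type $t$ ends without a gain. Let $N$ be the set of vertices outside $S$ which have an $H$-neighbour in $S$. Then
\begin{enumerate}
\item[(a)] $|N|<t|S|$;
\item[(b)] for each $v\in S$, at most $t-1$ vertices of $N$ have $v$ as their only $H$-neighbour in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in S$ and $vw\in H$, and consider the configuration $P_v$ stored for $v$. Unless $t=2$ and $w$ precedes $v$ on $P_v$, the vertex $w$ is a pivot. The corresponding move deletes an edge $ww'\in H$ with $w'\in S$ and $w'\neq v$. This proves (b). It also shows that in either case $P_v$ joins $w$ to a vertex of $S$.

Now let $w\in N$. Since $w$ is never a moving end, its edges change only when it is a pivot, and it then loses an edge leading to $S$. Looking at the first such move on the way to $P_v$, or at $P_v$ itself if there is none, we see that the initial configuration joins $w$ to $S$. In that configuration all degrees are at most $t$, and the moving end has degree $t-1$. This gives (a).
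\end{proof}

Let us describe the idea of the proof. We first pack into $G$ the required number of linear forests (disjoint unions of paths), and a matching if $k$ is even, all of them short of $O(n/\log n)$ edges. Then we enlarge them one edge at a time. While we work on one forest the others may occupy $k-3$ edges at each vertex, so a vertex may be left with only three.

In \cite{LWW} there are enough hidden edges at the end of a path for the rotations to form a supercritical branching process. Here they need not branch at all. However, they fail to branch only at vertices of degree $k$, and no arc points to such a vertex. Paths on which every second vertex is of this kind are subcritical, since $k(k-1)e^{-(k-1)}<1$. This forces every exploration to produce a linear number of ends, however the other forests are placed.

As in \cite{LWW}, the ends may lie where no hidden edge can join them. We get around this by hiding one arc at every vertex of many small stars. Each path passes through the centre of a star, so it contains an edge with hidden arcs at both endpoints. With probability bounded away from zero these two arcs lead to a pair of ends and close a cycle.

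\section{The algorithm}

Put $h=\lfloor(k-1)/2\rfloor$. The algorithm maintains edge-disjoint spanning subgraphs $F_1,\dots,F_h$ of the sum, each of them a linear forest or a Hamilton cycle. For even $k$ it also maintains a matching $F_0$, edge-disjoint from them. We say that $F_0$ has type $1$ and the other $F_i$ have type $2$, so the types add up to $k-1$. A subgraph $F_i$ is {\em finished} if it is a Hamilton cycle or, for $i=0$, a matching of size $\lfloor n/2\rfloor$. A vertex is {\em deficient} in $F_i$ if its degree in $F_i$ is smaller than the type of $F_i$.

Let $R$ be the set of all $v\in V_0$ such that
$$|f_1^{-1}(v)|\ge 2,\qquad f_k^{-1}(v)=\emptyset,\qquad f_k(v)\notin V_0 .$$
The arcs of colour $k$ with tails in $R$ are called {\em hidden}, and $G'$ denotes $G$ without them. A {\em star} with centre $u$ is a subset of $R$ which consists of $u$ and all its neighbours in $G'$, and has $k+2$ elements. At any moment $G^*$ denotes $G'$ together with the hidden arcs revealed so far. The {\em double cover} of a multigraph has two vertices $v',v''$ for each vertex $v$, and two edges $v'w''$ and $w'v''$ for each arc from $v$ to $w$.

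There are five phases.

\smallskip
{\bf Phase 1 -- Hiding Arcs}

{\em Reveal $R$ and $G'$. Choose a maximal family of disjoint stars and declare them active.}

\smallskip
{\bf Phase 2 -- Almost a Factor}

{\em Find a $(k-1)$-regular spanning subgraph of the double cover of $G'$. Round it to a simple subgraph of $G'$ with maximum degree at most $k-1$.}

\smallskip
{\bf Phase 3 -- Splitting}

{\em Delete a few edges from this subgraph and split the rest into $F_1,\dots,F_h$ and, for even $k$, also $F_0$.}

\smallskip
{\bf Phase 4 -- Multiplying Ends}

{\em If all the $F_i$ are finished, STOP. Otherwise take an unfinished $F_i$. Let $F$ be the union of the other $F_j$, and let $H$ be the simple graph underlying $G^*$ with the edges of $F$ removed. Turn $F_i$ into a configuration, by concatenating its paths or by choosing two uncovered vertices.

Explore this configuration, obtaining a set $S$. For every $x\in S$ take the stored configuration, exchange the roles of its ends, and explore it again. This gives a set $S_x$ and, for each $y\in S_x$, a configuration $P_{xy}$ with ends $x$ and $y$.

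If a gain is found at any point, replace $F_i$ by the edges of $H$ in the new configuration and repeat Phase~4. Otherwise go to Phase~5.}

\smallskip
{\bf Phase 5 -- Closing}

{\em Take an active star whose centre $u$ is not deficient in $F_i$. Reveal the hidden arcs of its vertices, and declare it inactive. Look for an edge $uw$ of some $P_{xy}$ such that exchanging it for the two edges $uf_k(u)$ and $wf_k(w)$, neither of which lies in $F$, turns $P_{xy}$ into a Hamilton cycle of the complete graph (type $2$) or into a larger matching (type $1$). If there is one, replace $F_i$ by the two new edges and the edges of $H$ in the result. Return to Phase~4.}

\section{The analysis of the algorithm}

The analysis rests on two properties of $G$, which are proved in the next section. Call a vertex {\em quiet} if it is not the head of any arc of colour $1,\dots,k-1$.

\begin{defin}
A {\em trap} is a connected subgraph $K$ of $G$ with minimum degree at least two and maximum degree at least three, which has the following property. If both ends of an arc of $K$ have degree two in $K$, then its tail is quiet and is the tail of both of its arcs in $K$.
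\end{defin}

\begin{lemma}\label{lem:trap}
There is $\delta=\delta(k)>0$ such that aas every trap has more than $\delta n$ vertices.
\end{lemma}

\begin{lemma}\label{lem:large}
Let $\delta>0$, and let $\varepsilon>0$ be small enough in terms of $\delta$. Then aas all disjoint $S,T\subseteq V$ with $|T|\ge\max\{|S|,\delta n/2\}$ satisfy
$$\sum_{v\in T}d_{G-S}(v)>(k-1)(|T|-|S|)+2\varepsilon n .$$
\end{lemma}

Take $\delta$ from Lemma~\ref{lem:trap}, and fix $\varepsilon\le\delta/(2k)$ for which Lemma~\ref{lem:large} holds.

\smallskip
{\bf Phase 1.}
Given $R$ and $G'$, the heads of the hidden arcs are independent and uniformly distributed on $V\setminus V_0$. Indeed, redirecting these arcs to arbitrary vertices of $V\setminus V_0$ does not change $R$. If $f_k$ is a tree, then it remains one, because we only reattach some of its leaves to vertices outside $R$.

A vertex outside $R$ is the tail of $k$ arcs of $G'$. A vertex of $R$ is the tail of $k-1$ arcs of $G'$ and the head of at least two. Therefore, at all times,
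\begin{equation}\label{eq:deg}
\text{$G^*$ has minimum degree at least $k$,}
\end{equation}
and
\begin{equation}\label{eq:light}
\text{no arc of $G^*$ points to a vertex which has degree $k$ in $G^*$.}
\end{equation}
In particular, such a vertex is quiet.

To count stars, consider the following pattern. It has inner vertices $u,w_1,\dots,w_{k+1}$. For $j\le k-1$ there is an arc of colour $j$ from $u$ to $w_j$, and there are arcs of colour $1$ from $w_k$ and $w_{k+1}$ to $u$. Each $w_j$ receives arcs of colour $1$ from two new outer vertices, and each inner vertex sends an arc of colour $k$ to a new outer vertex. In any copy the inner vertices form a star. By Lemma~\ref{lem:pattern} there are aas $\Omega(n)$ disjoint stars. A star meets at most $k+2$ of them, so the family chosen in Phase~1 also has $\Omega(n)$ members.

\smallskip
{\bf Phase 2.}
We claim that aas all disjoint $S,T\subseteq V$ satisfy
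\begin{equation}\label{eq:ore}
\sum_{v\in T}d_{G'-S}(v)\ge (k-1)(|T|-|S|).
\end{equation}
Suppose not, and take a violating pair with $|S|+|T|$ as small as possible. Clearly $|T|>|S|$. Removing a vertex $v$ from $T$ restores \eqref{eq:ore}, so $d_{G'-S}(v)\le k-2$. By \eqref{eq:deg}, at least two arcs join $v$ to $S$. Removing a vertex from $S$ also restores \eqref{eq:ore}, so at least $k\ge 3$ arcs join this vertex to $T$. Thus every component of the multigraph formed by the arcs of $G'$ between $S$ and $T$ is a trap, and Lemma~\ref{lem:trap} gives $|T|>\delta n/2$. There are at most $\varepsilon n$ hidden arcs, and each contributes at most $2$ to the sum in Lemma~\ref{lem:large}. That lemma now yields \eqref{eq:ore}, a contradiction.

By the max-flow min-cut theorem, the double cover of $G'$ has a $(k-1)$-regular spanning subgraph provided that, for all $A,B\subseteq V$, at least $(k-1)(|A|-|B|)$ of its edges $v'w''$ have $v\in A$ and $w\notin B$. Put $T=A\setminus B$ and $S=B\setminus A$. An arc which joins $v\in T$ to $w\notin S$ gives such an edge, namely $v'w''$ if $w\notin B$ and $w'v''$ if $w\in A\cap B$. So there are at least $\sum_{v\in T}d_{G'-S}(v)$ such edges, and the condition follows from \eqref{eq:ore}.

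The rounding goes as follows. Give an arc the weight $0$, $1/2$ or $1$ according as the regular subgraph uses none, one or both of its two edges. Every vertex has weighted degree $k-1$, so the arcs of weight $1/2$ form a multigraph with even degrees. Take an Euler tour of each of its nontrivial components and keep the arcs in even positions. Keep also all arcs of weight $1$. Now all degrees equal $k-1$, except that one vertex in each component with an odd number of arcs has degree $k-2$. Each of these components contains a cycle, so by Lemma~\ref{lem:cycles} there are $O(n/\log n)$ of them. Finally, remove the loops and the repeated edges, of which there are at most $\sqrt n$. We obtain a simple graph $J$ with maximum degree at most $k-1$ and $(k-1)n/2-O(n/\log n)$ edges.

\smallskip
{\bf Phase 3.}
We use the classical theorems of K\"onig and Petersen (see \cite{LP}). The first says that a bipartite graph of maximum degree $r$ is a union of $r$ matchings. The second implies that a graph of maximum degree at most $2h$ splits into $h$ graphs of maximum degree at most two.

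Suppose first that $k$ is even. By K\"onig's theorem the double cover of $J$ has a matching with $n-O(n/\log n)$ edges. It projects onto disjoint paths and cycles of $J$, some of which may be single edges covered twice. Taking alternate edges on each, we get at least half of that number, apart from a loss of $1/2$ for every odd cycle. By Lemma~\ref{lem:cycles} this gives a matching $F_0\subseteq J$ with $n/2-O(n/\log n)$ edges. Remove $F_0$ from $J$, and then remove one edge at each of the $O(n/\log n)$ vertices which still have degree $k-1$.

For either parity of $k$ we now have a graph with maximum degree at most $2h$ and $hn-O(n/\log n)$ edges. Split it by Petersen's theorem. No part has more than $n$ edges, so every part has $n-O(n/\log n)$. Deleting one edge from each cycle of each part, and using Lemma~\ref{lem:cycles} again, we obtain linear forests $F_1,\dots,F_h$ with $n-O(n/\log n)$ edges each.

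Every later replacement increases the number of edges of some $F_i$. Hence $O(n/\log n)$ replacements finish all of them, and no $F_i$ ever has more than $O(n/\log n)$ deficient vertices.

\smallskip
{\bf Phase 4.}
Let $t$ be the type of $F_i$. Then $F$ has maximum degree at most $k-1-t$. The following lemma is deterministic, and so it applies to all explorations at once.

\begin{lemma}\label{lem:ends}
Suppose that every trap in $G$ has more than $\delta n$ vertices. Then every exploration in Phase~4 which ends without a gain produces more than $\delta n/k$ moving ends.
\end{lemma}

\begin{proof}
Let $S$ be the set of moving ends, and let $N$ be as in Lemma~\ref{lem:posa}. Call an arc of $G^*$ {\em plain} if it is not a loop and no other arc of $G^*$ joins the same two vertices. Take all arcs of $G^*$ which meet $S$, except the plain arcs whose edges belong to $F$. From the multigraph they form, discard the vertices outside $S$ which have degree one. Call the result $K$.

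A discarded vertex is attached to some $v\in S$ by a plain arc which is not in $F$. So it lies in $N$, and $v$ is its only $H$-neighbour in $S$. By Lemma~\ref{lem:posa}(b) and \eqref{eq:deg}, every $v\in S$ satisfies
$$d_K(v)\ge d_{G^*}(v)-(k-1-t)-(t-1)\ge 2 .$$
Hence $K$ has minimum degree at least two. If $v\in S$ and $d_K(v)=2$, then equality holds throughout, with three consequences.
\begin{enumerate}
\item[(i)] We have $d_{G^*}(v)=k$. By \eqref{eq:light}, $v$ is quiet and is the tail of both of its arcs in $K$.
\item[(ii)] The edges of $F$ at $v$ correspond to exactly $k-1-t$ plain arcs. So both arcs of $K$ at $v$ give edges of $H$.
\item[(iii)] Exactly $t-1$ discarded vertices were attached to $v$.
\end{enumerate}

Suppose that all degrees in $K$ equal two. By (i), $K$ consists of $2|S|$ arcs which lead from $S$ to its complement, so it has exactly $|S|$ vertices outside $S$. By (ii) they belong to $N$. By (iii) the set $N$ also contains $(t-1)|S|$ discarded vertices. Thus $|N|\ge t|S|$, contrary to Lemma~\ref{lem:posa}(a).

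So some component of $K$ has a vertex of degree at least three. Every arc of $K$ meets $S$, and so by (i) this component is a trap. Each of its vertices lies in $S\cup N$ or is joined to $S$ by an edge of $F$. Therefore
$$\delta n<|S|+|N|+(k-1-t)|S|<k|S| . \qedhere$$
\end{proof}

Consequently, aas each time the algorithm enters Phase~5 all the sets $S$ and $S_x$ have more than $\delta n/k$ elements. Since $|V_0|\le\delta n/(2k)$, there are then at least $(\delta n/2k)^2$ ordered pairs $(x,y)$ with $x,y\notin V_0$ for which $P_{xy}$ is defined. We call these pairs {\em available}.

\smallskip
{\bf Phase 5.}
We do not condition on the events of the preceding lemmas, as they involve the hidden arcs. Instead, we abandon the algorithm if one of their consequences fails: if Phase~1 gives too few stars, if Phases~2 and~3 do not achieve the bounds above, or if Phase~4 gives too few available pairs. Each of these failures is visible in the revealed part of $G$, and aas none of them occurs.

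Condition on the history up to an execution of Phase~5. The hidden arcs of the chosen star still have independent uniform heads in $V\setminus V_0$. All hidden arcs point outside $V_0$, so the neighbours of $u$ in $G^*$ are just the $k+1$ other vertices of the star.

Let $(x,y)$ be an available pair. We claim that $P_{xy}$ contains an edge $uw\in H$. For type $2$, every edge of $P_{xy}$ which is not in $H$ comes from the initial concatenation, and so it joins two deficient vertices. For type $1$, every uncovered vertex of $P_{xy}$ other than $x$ and $y$ is deficient. Since $u$ is not deficient and $u\in V_0$, the claim follows. The vertex $w$ belongs to the star, and in particular $u,w\notin\{x,y\}$.

For type $1$, exchanging $uw$ for $ux$ and $wy$ gives a larger matching. For type $2$, write $P_{xy}=x\dots ab\dots y$, where $\{a,b\}=\{u,w\}$. Exchanging $ab$ for $ay$ and $bx$ gives a Hamilton cycle of the complete graph. So in both cases one of the two values $(x,y)$ and $(y,x)$ of the pair $(f_k(u),f_k(w))$ allows an exchange, provided that the new edges are not in $F$. The exchange removes one edge and adds two, and therefore it enlarges $F_i$.

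There are $k+1$ possibilities for $w$, and each value of $(f_k(u),f_k(w))$ arises from at most two available pairs. For a given $w$, at most $2kn$ values would produce an edge of $F$. Hence, for some $w$ determined by the history, at least
$$\frac{(\delta n/2k)^2}{2(k+1)}-2kn\ge\gamma n^2$$
values lead to a replacement, where $\gamma=\gamma(k)>0$. Thus Phase~5 succeeds with conditional probability at least $\gamma$.

Only $O(n/\log n)$ successes are needed. By comparison with the binomial distribution, aas all the $F_i$ are finished after at most $n/\sqrt{\log n}$ executions of Phase~5. A suitable star exists at each of them, because we start with $\Omega(n)$ stars and only $o(n)$ are inactive or have a deficient centre. Every phase takes polynomial time, and Phase~4 is executed $O(n)$ times.

This proves Theorem~\ref{thm:main}, given Lemmas~\ref{lem:trap} and~\ref{lem:large}.\hfill\qed

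\section{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
The expression $k(k-1)e^{-(k-1)}$ decreases for $k\ge 3$, and $6e^{-2}<0.82$. Put $\theta=0.95$, and let $\delta$ be so small that
\begin{equation}\label{eq:theta}
k(k-1)\,e^{-(k-1)(1-2k\delta)}\le\theta^2 .
\end{equation}
We estimate the expected number of traps with at most $\delta n$ vertices. Such a trap $K$ has $m\le k\delta n$ arcs.

Let $K$ have $p\ge1$ vertices of degree at least three. They divide $K$ into $q$ {\em threads}, that is, paths (possibly closed) which join two of these vertices and whose internal vertices have degree two. Put $j=q-p$. Since $2q\ge3p$, we have
$$1\le j\le k\delta n,\qquad p\le 2j,\qquad q\le 3j .$$

Consider a thread with $\ell\ge3$ arcs. By the definition of a trap, every second internal vertex of it is quiet and is the tail of both of its arcs. Call these vertices {\em sources}. There are two choices for their positions, and there are at least $(\ell-2)/2$ of them. The two arcs at a source can be coloured in $k(k-1)$ ways. At most two arcs of the thread do not start at a source, and each of them can be directed and coloured in $2k$ ways. On a thread with $\ell\le 2$ arcs we choose no sources, and there are at most $(2k)^2$ ways to direct and colour it.

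Suppose that all vertices, directions and colours have been specified, with $s$ sources in total. Apply Lemma~\ref{lem:prob} to each $f_i$, taking for $Q$ the set of sources if $i<k$ and the empty set if $i=k$. The probability that all $m$ arcs are present and all sources are quiet is at most
$$(m+1)^k\,n^{-m}\,e^{-s(k-1)(1-2k\delta)} .$$
Here $m+1$ is at most the product of the numbers $\ell+1$ over the threads. Distribute this bound among the threads, leaving out the factor $n^{-m}$. By \eqref{eq:theta}, the total contribution of all lengths, directions and colourings of one thread is at most
$$A=\sum_{\ell\ge1}8k^2(\ell+1)^k\theta^{\ell-2},$$
which is a constant depending only on $k$.

The vertices of degree at least three can be chosen in at most $n^p/p!$ ways, the ends of an ordered list of threads in $p^{2q}$ ways, and the internal vertices in at most $n^{m-q}$ ways. Each trap arises from at least $q!$ ordered lists. Since $p^p/p!\le e^p$ and $p^q/q!\le e^p$, the expected number of traps with given $p$ and $q$ is at most
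$$\frac{p^{2q}}{p!\,q!}\,A^q n^{-j}\le e^{2p}A^q\Big(\frac pn\Big)^j\le\Big(\frac{2e^4A^3j}{n}\Big)^j .$$
Decrease $\delta$ so that $2e^4A^3k\delta\le1/2$. Summing over $p\le 2j$ and $1\le j\le k\delta n$, we get $O(1/n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
It is enough to show that for $k$ random mappings the assertion fails with probability $e^{-\Omega(n)}$. Let $|S|=an$, $|T|=bn$ and $c=1-a-b$, so that $0\le a\le\min\{b,1-b\}$ and $b\ge\delta/2$. Put $X=\sum_{v\in T}d_{G-S}(v)$.

An arc with tail in $T$ contributes $0$, $2$ or $1$ to $X$, according as its head is in $S$, in $T$ or elsewhere. An arc with tail outside $S\cup T$ contributes $1$ if its head is in $T$. No other arc contributes. Set
$$z=\frac b3,\qquad y=\frac ab+\frac{b^2}9+\frac c3 .$$
Since $1-b+b^2/3\le e^{-b}$ on $[0,1]$, we have
$$\mathbb E\,z^X=(a+bz^2+cz)^{kbn}(1-b+bz)^{kcn}\le (by)^{kbn}e^{-kbcn}.$$
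There are at most $\exp(-n(a\log a+b\log b+c\log c))$ pairs $S,T$ of the given sizes. By Markov's inequality applied to $z^X$, the expected number of those with $X\le(k-1)(b-a)n+2\varepsilon n$ is at most
\begin{equation}\label{eq:exp}
\exp\Big(n\big(\Phi+(k-3)\Psi+2\varepsilon\log(3/b)\big)\Big),
\end{equation}
where
\begin{align*}
\Phi&=-a\log a-c\log c+2a\log b+2(b-a)\log3+3b\log y-3bc,\\
\Psi&=a\log b+(b-a)\log3+b\log y-bc .
\end{align*}
We show that $\Psi\le0$ and $\Phi\le-0.03b$, using the inequality $\log y\le\lambda y-1-\log\lambda$, valid for all $\lambda>0$.

With $\lambda=2$ it gives
\begin{align*}
\Psi&\le a(\log b+2-\log3)-b(1+\log2-\log3)+\tfrac29b^3\\
&\le b\big(a+\tfrac29b^2-0.59\big),
\end{align*}
because $\log b+2-\log3\le b$. As $a\le\min\{b,1-b\}$, we have $a+\frac29b^2\le\frac59<0.59$. Hence $\Psi\le0$.

With $\lambda=6/5$ it gives
$$\Phi\le a(2\log b+1.403-\log a)+c(-1.8b-\log c)-1.349b+0.4b^3 .$$
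Add to the right-hand side the expression $(1-2b)(a+c)-(1-2b)(1-b)$, which equals zero. Then apply the inequality $x(\mu+1-\log x)\le e^{\mu}$ with $x=a$ and with $x=c$. We obtain
$$\Phi\le b^2e^{1.403-2b}+e^{-3.8b}-(1-2b)(1-b)-1.349b+0.4b^3 .$$
Since $be^{-2b}\le1/(2e)$, the first term is at most $0.749b$. Therefore
$$\Phi\le e^{-3.8b}-1+2.4b-2b^2+0.4b^3\le b\big(2.4-1.6b-\varphi(b)\big),$$
where
$$\varphi(b)=\frac{1-e^{-3.8b}}{b}=\int_0^{3.8}e^{-bx}\,dx .$$
The function $\varphi$ is convex, with $\varphi(2/3)=1.380\dots$ and $\varphi'(2/3)=-1.618\dots$. Its tangent at $2/3$ shows that $\varphi(b)\ge2.45-1.62b$ on $[0,1]$. Hence $\Phi\le b(-0.05+0.02b)\le-0.03b$.

Thus \eqref{eq:exp} is at most $\exp\big(n(-0.015\delta+2\varepsilon\log(6/\delta))\big)$, which is $e^{-\Omega(n)}$ when $\varepsilon$ is small enough. There are at most $(n+1)^2$ choices of the two sizes, and the lemma follows.
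\end{proof}

\end{document}
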